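\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\newcommand{\m}{\mathfrak m}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmt}{\mathrm t}

\title[Chains of Ulrich ideals in arbitrary dimension]{The structure of chains of Ulrich ideals in local rings of arbitrary dimension}
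\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto, Isobe, and Kumashiro described the chains of Ulrich ideals in Cohen-Macaulay local rings of dimension one. We describe them in every dimension, in terms of chains of parameter ideals. The argument works over any Noetherian local ring, and it yields a new criterion for an ideal to be Ulrich. As applications, we determine when infinite chains exist, and we characterize the Ulrich ideals of rings of minimal multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how Ulrich ideals can be nested in a Cohen-Macaulay local ring of arbitrary dimension.

Ulrich ideals were introduced by Goto, Ozeki, Takahashi, Watanabe, and Yoshida \cite{GOTWY1}, and their homological theory was developed further in \cite{GTT}. In dimension one, their chains were described by Goto, Isobe, and Kumashiro \cite{GIK}. In higher dimension, Ulrich ideals have been studied for particular classes of rings, such as rational surface singularities \cite{GOTWY2, MY} and hypersurfaces \cite{Is}. To our knowledge, no general description of chains has been given beyond dimension one.

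We first recall the definition. Throughout this introduction, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d$, with arbitrary residue field.

\begin{definition}[\cite{GOTWY1}]\label{def}
An $\m$-primary ideal $I$ is an \emph{Ulrich ideal} if
\begin{enumerate}[(1)]
\item $I^2=QI$ for some parameter ideal $Q\subsetneq I$, and
\item $I/I^2$ is free over $R/I$.
\end{enumerate}
The set of Ulrich ideals of $R$ is denoted by $\calX_R$.
\end{definition}

Condition (1) then holds for every parameter ideal $Q$ that is a reduction of $I$. The one-dimensional result reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{GIK}}]\label{old}
Suppose that $d=1$, and let $I\in\calX_R$ and $n\ge2$. The chains $I=I_n\subsetneq\cdots\subsetneq I_1$ in $\calX_R$ are exactly the sequences $I_i=(a_1\cdots a_i)+I$, where $a_1,\dots,a_n\in\m$ satisfy $I=a_1\cdots a_n(I:I)$.
\end{thm}

Its proof is built on the birational extension $I:I$. This tool is lost when $d\ge2$, since then $I:I=R$. Our first result shows that the theorem nevertheless holds in every dimension. We write $\mu(-)$ for the minimal number of generators.

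\begin{thm}\label{main}
Let $R$ be a Cohen-Macaulay local ring of any dimension, and let $I\in\calX_R$.
\begin{enumerate}[{\rm(1)}]
\item Let $Q_n\subsetneq\cdots\subsetneq Q_1$ be parameter ideals such that $Q_n$ is a reduction of $I$. Then $I_i=Q_i+I$ is an Ulrich ideal with reduction $Q_i$ for each $i$, and $I=I_n\subsetneq\cdots\subsetneq I_1$.
\item Every chain $I=I_n\subsetneq\cdots\subsetneq I_1$ in $\calX_R$ arises in this way, and for $Q_1$ one may take any parameter ideal that is a reduction of $I_1$. Moreover, $\mu(I_1)=\cdots=\mu(I_n)$.
\end{enumerate}
\end{thm}

When $d=1$, a chain of parameter ideals has the form $Q_i=(a_1\cdots a_i)$, and we recover Theorem \ref{old}. In Theorem \ref{general} we prove the same statement over any Noetherian local ring, for ideals which need not be $\m$-primary or of equal height.

The proof gives a characterization of Ulrich ideals in which no reduction appears.

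\begin{thm}\label{criterion}
An $\m$-primary ideal $L$ is Ulrich if and only if $L/L^2$ is a free $R/L$-module of rank greater than $d$ and $L^2$ is contained in a proper ideal of finite projective dimension.
\end{thm}

The special case where $L=\m$ and $\m^2$ lies in a parameter ideal follows from the theorem of Corso and Polini on links of the maximal ideal \cite{CP}.

The next result says that the first condition of Definition \ref{def} suffices above an Ulrich ideal, that the second suffices below one (parameter ideals excepted), and that between two Ulrich ideals it is enough to count generators. Quasi-complete intersection ideals, in the sense of \cite{AHS}, are recalled in Section 3.

\begin{thm}\label{between}
Let $I,J\in\calX_R$ and let $L$ be an $\m$-primary ideal.
\begin{enumerate}[{\rm(1)}]
\item If $I\subseteq L$, then $L\in\calX_R$ if and only if $L^2\subseteq P\subseteq L$ for some parameter ideal $P$.
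\item If $L\subseteq J$, then $L\in\calX_R$ if and only if $L/L^2$ is free over $R/L$ and $L$ is not a parameter ideal.
\item If $I\subseteq L\subseteq J$, then the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $L\in\calX_R$;
\item $J/L$ is a quasi-complete intersection ideal of $R/L$;
\item $\mu(L)\le\mu(I)$.
\end{enumerate}
\end{enumerate}
\end{thm}

For $d=1$, Assertion (1) was proved in \cite[Theorem 2.9]{GIK} under the additional assumptions $\mu(I)\ge3$, $L^2=PL$, and $L=P:_RL$. Assertion (3) takes the place of the correspondence in \cite[Theorem 1.4]{GIK}, which uses the ring $J:J$. It shows that the Ulrich ideals between $I$ and $J$ can be read off from the map $R/I\to R/J$ of Artinian rings.

Finally, we decide when a chain can be infinite.

\begin{thm}\label{infinite}
The set $\calX_R$ contains an infinite chain if and only if the completion $\widehat R$ has proper ideals $Q\subsetneq I$ such that $Q$ is generated by a regular sequence of length less than $d$, $I^2=QI$, and $I/Q$ is free over $\widehat R/I$.
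\end{thm}

The paper is arranged as follows. Section 2 concerns ideals with free conormal module and ends with Theorem \ref{key}, on which the rest depends. Theorems \ref{main}, \ref{criterion}, and \ref{between} are proved in Section 3. Section 4 describes infinite chains in complete rings and proves Theorem \ref{infinite}. Section 5 treats rings of minimal multiplicity.

From now on $(R,\m)$ is a Noetherian local ring, and it is assumed to be Cohen-Macaulay only where we say so. A \emph{complete intersection ideal} is a proper ideal generated by a regular sequence, possibly empty. All colons below are taken in $R$. For a sequence $\mathbf y$ and a module $M$, we write $K(\mathbf y;M)$ for the Koszul complex and $\rmH_*(\mathbf y;M)$ for its homology. In the examples, $k$ is a field and lower case letters denote the images of the variables.

\section{Preliminaries}

The intersection of an infinite chain is not $\m$-primary, so we work with a wider notion than Definition \ref{def}. A related notion, for equimultiple ideals of Cohen-Macaulay rings, is due to Endo \cite[Section 9]{E}.

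\begin{definition}\label{pair}
Let $Q\subseteq I$ be proper ideals of $R$. We call $(I,Q)$ an \emph{Ulrich pair} if $Q$ is a complete intersection ideal, $I^2=QI$, and $I/Q\cong(R/I)^{\oplus t}$ for some $t>0$. We denote by $\calY_R$ the set of ideals $I$ for which such a $Q$ exists.
\end{definition}

\begin{remark}\label{rem}
Let $(I,Q)$ be an Ulrich pair and $g=\grade I$. Since $I^2\subseteq Q\subseteq I$, the ideal $Q$ is generated by a regular sequence of length $g$, so $Q/QI\cong(R/I)^{\oplus g}$. The exact sequence
$$0\to Q/QI\to I/I^2\to I/Q\to0$$
shows that $I/I^2$ is free of rank $g+t$. Thus $t=\mu(I)-\grade I$ depends only on $I$, and we denote it by $\rmt(I)$.

If $R$ is Cohen-Macaulay and $I$ is $\m$-primary, then $(I,Q)$ is an Ulrich pair if and only if $I\in\calX_R$ and $Q$ is a parameter ideal which is a reduction of $I$; see \cite[Lemma 2.3]{GOTWY1} and \cite[Section 1]{GIK}.
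\end{remark}

\begin{lemma}\label{vanish}
Let $I\in\calY_R$ and let $N$ be an $R$-module of finite projective dimension. Then $\Tor_i^R(R/I,N)=0$ for all $i>\grade I$.
\end{lemma}

\begin{proof}
Let $(I,Q)$ be an Ulrich pair, $g=\grade I$, and $t=\rmt(I)$. As $\pd_RR/Q=g$, the exact sequence $0\to(R/I)^{\oplus t}\to R/Q\to R/I\to0$ gives
$$\Tor_{i+1}^R(R/I,N)\cong\Tor_i^R(R/I,N)^{\oplus t}\qquad(i>g).$$
These modules vanish for large $i$ and $t>0$, so they vanish for all $i>g$.
\end{proof}

In the remainder of this section, $I=(y_1,\dots,y_\nu)$ is a proper ideal such that $I/I^2$ is a free $R/I$-module of rank $\nu$. Thus $\sum_jr_jy_j\in I^2$ implies that every $r_j$ lies in $I$. We record a theorem of Brochard for use in Section 3.

\begin{prop}[{\cite[Theorem 1.1]{B}}]\label{brochard}
Let $L=(z_1,\dots,z_\nu)$ be a proper ideal containing $I$, and write $y_i=\sum_jw_{ij}z_j$. Then $L/L^2$ is a free $R/L$-module of rank $\nu$, and $I:\det(w_{ij})=L$.
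\end{prop}

The following lemma comes from a splitting argument of Vasconcelos \cite{V}, which was applied to Ulrich ideals in \cite[Section 3]{GOTWY1}.

\begin{lemma}\label{split}
Let $a_1,\dots,a_g$ be a regular sequence which is part of a minimal system of generators of $I$. Let $Q=(a_1,\dots,a_g)$ and let $N$ be an $R/Q$-module. Then $\Tor_1^{R/Q}(R/I,N)$ is isomorphic to a direct summand of $\Tor_{g+1}^R(R/I,N)$.
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. Let $g>0$, $a=a_1$, and $R'=R/(a)$. Since $a$ is part of a basis of $I/I^2$, there is an $R$-linear map $I\to R/I$ sending $a$ to $1$. It kills $aI$, and so it splits the map $R/I\to I/aI$, $1\mapsto a$. The element $a$ is regular on $R$ and on $I$, and it kills $N$. Hence
$$\Tor_{g+1}^R(R/I,N)\cong\Tor_g^R(I,N)\cong\Tor_g^{R'}(I/aI,N),$$
and the last module has $\Tor_g^{R'}(R/I,N)$ as a direct summand. The conormal module $I/(I^2+(a))$ of the ideal $IR'$ is free, and $a_2,\dots,a_g$ give part of a basis. So the induction hypothesis applies to $IR'$.
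\end{proof}

We also need control of Koszul cycles. We use the idea that free summands of a conormal module give operators of degree $-1$ on a resolution; compare \cite{Iy}, and see \cite[Section 3]{B} for a related study of Koszul cycles.

\begin{lemma}\label{koszul}
Let $K=K(y_1,\dots,y_\nu;R)$, with $e_1,\dots,e_\nu$ the standard basis of $K_1$. Let $M$ be an $R$-module, and let $i\ge1$ be such that $\Tor_i^R(R/I,M)=0$. If
$$z=\sum_{j_1<\cdots<j_i}e_{j_1}\wedge\cdots\wedge e_{j_i}\otimes m_{j_1\dots j_i}$$
is a cycle of $K\otimes_RM$, then every $m_{j_1\dots j_i}$ belongs to $IM$.
\end{lemma}

\begin{proof}
Extend $K_1\to K_0$ to a free resolution $F$ of $R/I$, and choose a chain map $\alpha\colon K\to F$ which is the identity in degrees $0$ and $1$. Let $\iota_j\colon K\to K$ be contraction with the dual basis vector $e_j^*$. It has degree $-1$ and anticommutes with the differential.

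Every relation among the $y_j$ has its coefficients in $I$. So $e_j^*\colon F_1\to F_0$ carries $\partial(F_2)$ into $I=\partial(F_1)$. As $F$ is a free resolution, $e_j^*$ extends to a map $\theta_j\colon F\to F$ of degree $-1$ which anticommutes with the differential. The maps $\theta_j\alpha$ and $\alpha\iota_j$ vanish on $K_0$ and agree on $K_1$. Since $K$ consists of free modules and $F$ is exact in positive degrees, they are homotopic.

Consequently $\alpha\iota_{j_i}\cdots\iota_{j_1}$ and $\theta_{j_i}\cdots\theta_{j_1}\alpha$ induce the same map
$$\rmH_i(K\otimes_RM)\to\rmH_0(F\otimes_RM)=M/IM.$$
The first sends the class of $z$ to that of $m_{j_1\dots j_i}$. The second is zero, because it factors through $\rmH_i(F\otimes_RM)=\Tor_i^R(R/I,M)$.
\end{proof}

We can now prove the central result. Note that $P$ is not assumed to lie in $I$, and $I$ is not assumed to belong to $\calY_R$.

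\begin{thm}\label{key}
Let $I$ and $P$ be proper ideals of $R$, and set $g=\grade I$ and $J=P+I$. Assume that
\begin{enumerate}[{\rm(i)}]
\item $I/I^2$ is a free $R/I$-module of rank $\nu>g$,
\item $I^2\subseteq P$, and
\item $\Tor_i^R(R/I,R/P)=0$ for all $i>g$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[{\rm(1)}]
\item There is an Ulrich pair $(I,Q)$ with $Q\subseteq P$ and $I\cap P=Q+PI$.
\item $J^2=PJ$, $J/P\cong(R/J)^{\oplus(\nu-g)}$, and $P:I=J$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $I=(y_1,\dots,y_\nu)$.

\begin{claim}\label{c1}
$I^2=(I\cap P)I$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
We first show that $I^2\subseteq PI$. If $\nu=1$, then $g=0$, and (iii) gives $I^2\subseteq I\cap P=PI$. Let $\nu\ge2$ and $u\in I$. In the notation of Lemma \ref{koszul}, the coefficients of $z=\partial(u\,e_1\wedge\cdots\wedge e_\nu)$ are the elements $\pm uy_j$. They lie in $P$ by (ii), so $z$ is a cycle of degree $\nu-1$ in the subcomplex $K\otimes_RP$ of $K$. By (i) and (iii),
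$$\Tor_{\nu-1}^R(R/I,P)\cong\Tor_\nu^R(R/I,R/P)=0.$$
Lemma \ref{koszul} with $M=P$ gives $uy_j\in PI$ for all $j$. Hence $I^2\subseteq PI$.

Any element of $I^2$ can therefore be written as $\sum_jp_jy_j$ with $p_j\in P$. By (i), each $p_j$ also lies in $I$. Thus $I^2\subseteq(I\cap P)I$, and the other inclusion is clear.
\end{proof}

\begin{claim}\label{c2}
The ideal $I\cap P$ contains a regular sequence $a_1,\dots,a_g$ which is part of a minimal system of generators of $I$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Suppose that $a_1,\dots,a_s$ have been found, where $0\le s<g$, and let $\fkq=(a_1,\dots,a_s)$. If $I\cap P\subseteq\fkq+\m I$, then $I^2=\fkq I+\m I^2$ by Claim \ref{c1}. Nakayama's lemma then gives $I^2\subseteq\fkq$, contrary to $s<g$. So $I\cap P\not\subseteq\fkq+\m I$. Also, $I\cap P$ has grade $g>s$, so it lies in no associated prime of $R/\fkq$. Prime avoidance, which allows one non-prime ideal, provides $a_{s+1}\in I\cap P$ outside $\fkq+\m I$ and outside all these primes.
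\end{proof}

Let $Q=(a_1,\dots,a_g)$. By Lemma \ref{split} and (iii),
$$(I\cap P)/(Q+PI)\cong\Tor_1^{R/Q}(R/I,R/P)=0.$$
Claim \ref{c1} now reads $I^2=QI+PI^2$, so $I^2=QI$ by Nakayama's lemma. Hence $I/Q$ is the quotient of $I/I^2$ by the span of $g$ members of a basis, and it is free of rank $\nu-g>0$. This proves (1).

Since $I^2=QI\subseteq PI$, we have $J^2=PJ$. Moreover,
$$J/P\cong I/(Q+PI)\cong(I/Q)\otimes_RR/P\cong(R/J)^{\oplus(\nu-g)}.$$
Comparing annihilators gives $P:I=J$.
\end{proof}

\section{Chains of Ulrich ideals}

We start from the case of Theorem \ref{key} in which $I$ already belongs to $\calY_R$.

\begin{thm}\label{step}
Let $I\in\calY_R$ and let $P$ be a complete intersection ideal with $I^2\subseteq P$.
\begin{enumerate}[{\rm(1)}]
\item $(P+I,P)$ is an Ulrich pair, and $\rmt(P+I)=\rmt(I)$.
\item There is an Ulrich pair $(I,Q)$ with $Q\subseteq P$ and $I\cap P=Q+PI$.
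\item If $J$ is an ideal with $P+I\subseteq J$ and $J^2\subseteq P$, then $J=P+I$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypotheses of Theorem \ref{key} hold by Remark \ref{rem} and Lemma \ref{vanish}. This gives (1) and (2). In (3) we have $JI\subseteq P$, so $J\subseteq P:I=P+I$.
\end{proof}

The general form of the structure theorem is as follows.

\begin{thm}\label{general}
Let $R$ be a Noetherian local ring.
\begin{enumerate}[{\rm(1)}]
\item Let $(I,Q_n)$ be an Ulrich pair, let $Q_n\subsetneq\cdots\subsetneq Q_1$ be complete intersection ideals, and set $I_i=Q_i+I$. Then each $(I_i,Q_i)$ is an Ulrich pair, and $I=I_n\subsetneq\cdots\subsetneq I_1$.
\item Let $I=I_n\subsetneq\cdots\subsetneq I_1$ be a chain in $\calY_R$, and let $(I_1,Q_1)$ be any Ulrich pair. Then there are Ulrich pairs $(I_i,Q_i)$, $2\le i\le n$, such that $Q_n\subsetneq\cdots\subsetneq Q_1$. For all $i$ we have $I_i=Q_i+I$ and $\rmt(I_i)=\rmt(I)$.
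\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $I^2\subseteq Q_n\subseteq Q_i$, the pair $(I_i,Q_i)$ is Ulrich by Theorem \ref{step} (1). If $I_{i+1}=I_i$, then $I_i/Q_{i+1}\to I_i/Q_i$ is a surjection between free $R/I_i$-modules of the same rank. It is therefore injective, contrary to $Q_{i+1}\ne Q_i$.

(2) Once $Q_i$ is chosen, we have $I_{i+1}^2\subseteq I_i^2\subseteq Q_i$, and Theorem \ref{step} (2) gives an Ulrich pair $(I_{i+1},Q_{i+1})$ with $Q_{i+1}\subseteq Q_i$. Theorem \ref{step} (3) and (1), applied to $I$ and $P=Q_i$, show that $I_i=Q_i+I$ and $\rmt(I_i)=\rmt(I)$. The $Q_i$ are distinct because the $I_i$ are.
\end{proof}

For the rest of this section, $R$ is Cohen-Macaulay of dimension $d$.

\begin{proof}[Proof of Theorem \ref{main}]
The parameter ideals of $R$ are its $\m$-primary complete intersection ideals, and $\mu(I)=d+\rmt(I)$ for $I\in\calX_R$. So the theorem follows from Theorem \ref{general} and Remark \ref{rem}.
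\end{proof}

Theorem \ref{step} (1) and (3) also describe the Ulrich ideals above a given one without any choice of reduction; compare \cite[Corollary 3.3]{GIK}.

\begin{cor}\label{above}
For $I\in\calX_R$, we have
$$\{J\in\calX_R\mid I\subseteq J\}=\{P+I\mid P\text{ is a parameter ideal containing }I^2\}.$$
\end{cor}

\begin{proof}[Proof of Theorem \ref{criterion}]
The conditions are necessary by Remark \ref{rem}, since parameter ideals have finite projective dimension. Conversely, suppose that $L/L^2$ is free of rank greater than $d$ and that $L^2\subseteq P$, where $P$ is proper and of finite projective dimension. The Auslander-Buchsbaum formula gives $\pd_RR/P\le d=\grade L$. So Theorem \ref{key} applies to $L$ and $P$, and $L\in\calX_R$.
\end{proof}

Let $\fkb$ be a proper ideal of a Noetherian local ring $A$, generated by a sequence $\mathbf b$. It is called a \emph{quasi-complete intersection ideal} if $\rmH_1(\mathbf b;A)$ is free over $A/\fkb$ and the natural map $\bigwedge_{A/\fkb}\rmH_1(\mathbf b;A)\to\rmH_*(\mathbf b;A)$ is bijective. This does not depend on the generating sequence \cite[1.1]{AHS}.

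\begin{proof}[Proof of Theorem \ref{between}]
In (1) and (2) the conditions are clearly necessary. Sufficiency in (1) follows from Theorem \ref{step} (3) and (1). Sufficiency in (2) follows from Theorem \ref{criterion}, because $L^2\subseteq J^2$ and $J^2$ lies in a parameter ideal.

For (3), fix an Ulrich pair $(J,P)$ and generators $\mathbf b=b_1,\dots,b_d$ of $P$. By Theorem \ref{main}, $J=P+I$ and $\rmt(J)=\rmt(I)$. In particular $J=P+L$, so $\mathbf b$ generates the ideal $J/L$ of $R/L$.

(a) $\Rightarrow$ (b) By Theorem \ref{step} (2), there is an Ulrich pair $(L,Q)$ with $Q\subseteq P$ and $L\cap P=Q+PL$. The last equality says that $\Tor_1^{R/Q}(R/L,R/P)=0$. The first syzygy $L/Q$ of $R/L$ over $R/Q$ is a direct sum of copies of $R/L$, so by induction
$$\Tor_i^{R/Q}(R/L,R/P)=0\qquad(i>0).$$
Let $\mathbf a=a_1,\dots,a_d$ generate $Q$. There are quasi-isomorphisms of differential graded algebras
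$$K(\mathbf b;R/Q)\longleftarrow K(\mathbf a,\mathbf b;R)\longrightarrow K(\mathbf a;R/P),$$
and the differential on the right is zero. Hence $\rmH_*(\mathbf b;R/Q)$ is the exterior algebra of $(R/P)^{\oplus d}$. By the vanishing above, the spectral sequence
$$\Tor_p^{R/Q}(R/L,\rmH_q(\mathbf b;R/Q))\Longrightarrow\rmH_{p+q}(\mathbf b;R/L)$$
is concentrated in $p=0$. So the natural algebra map $R/L\otimes_R\rmH_*(\mathbf b;R/Q)\to\rmH_*(\mathbf b;R/L)$ is bijective. Thus $\rmH_*(\mathbf b;R/L)$ is the exterior algebra of $(R/J)^{\oplus d}$.

(b) $\Rightarrow$ (c) The $R/J$-module $H=\rmH_1(\mathbf b;R/L)$ is free, and $\bigwedge^{d+1}H\cong\rmH_{d+1}(\mathbf b;R/L)=0$. Hence $\mu(H)\le d$. Since $H\cong\Tor_1^R(R/P,R/L)\cong(L\cap P)/PL$, we have an exact sequence
$$0\to H\to L/PL\to J/P\to0.$$
Therefore $\mu(L)\le d+\rmt(J)=\mu(I)$.

(c) $\Rightarrow$ (a) The ideal $L$ can be generated by $\mu(I)$ elements. By Proposition \ref{brochard}, $L/L^2$ is free of rank $\mu(I)>d$. Now apply (2).
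\end{proof}

A chain can thus be recognized from one condition at each end and a count of generators.

\begin{cor}\label{recognize}
A chain $I_n\subsetneq\cdots\subsetneq I_1$ of $\m$-primary ideals lies in $\calX_R$ if and only if $I_n/I_n^2$ is free over $R/I_n$ of rank greater than $d$, $I_1^2$ is contained in a parameter ideal, and $\mu(I_i)\le\mu(I_n)$ for all $i$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{main} and Remark \ref{rem}. Conversely, each $I_i/I_i^2$ is free of rank $\mu(I_n)>d$ by Proposition \ref{brochard}, and Theorem \ref{criterion} applies.
\end{proof}

We next bound the length of a chain. Let $\ell\ell(R/I)$ be the least $s$ with $\m^s\subseteq I$.

\begin{cor}\label{loewy}
If $I\subsetneq J$ are Ulrich ideals, then $\ell\ell(R/I)\ge\ell\ell(R/J)+\mu(J/I)$. Hence a chain in $\calX_R$ with smallest member $I$ has at most $\ell\ell(R/I)$ members.
\end{cor}

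\begin{proof}
As $\mu(I)=\mu(J)$, a square matrix $W$ expresses minimal generators of $I$ in terms of minimal generators of $J$. Modulo $\m$ it has corank $c=\mu(J/I)$, so $\det W\in\m^c$. Let $s=\ell\ell(R/J)$. Then $\m^{s-1}\not\subseteq J$, and $J=I:\det W$ by Proposition \ref{brochard}. Thus $\m^{s-1+c}\not\subseteq I$.
\end{proof}

The following examples mark the limits of these results.

\begin{ex}\label{sharp}
\begin{enumerate}[(1)]
\item The bound in Corollary \ref{loewy} is attained in every dimension. In $R=k[[X_1,\dots,X_d,Y]]/(Y^2)$, the pair $((y),(0))$ is Ulrich. By Theorem \ref{step}, $I=(x_1^{s_1},\dots,x_d^{s_d},y)\in\calX_R$ for all $s_i\ge1$. Lowering the exponents one step at a time gives a chain with $1+\sum_i(s_i-1)=\ell\ell(R/I)$ members.

\item In Theorem \ref{main} (2), one cannot prescribe $Q_n$ instead of $Q_1$. In $k[[X,Y]]/(Y^2)$, consider the Ulrich ideals $(x^2,y)\subsetneq\m$. The reduction $(x^2+y)$ of $(x^2,y)$ is not properly contained in any parameter ideal, since $x^2+y\notin\m^2$.

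\item The ideal $J$ is needed for (c) $\Rightarrow$ (a) in Theorem \ref{between} (3). In $k[[X,Y]]/(Y^3-X^4)$, the ideal $(x^2,y)$ is Ulrich with reduction $(y)$. The maximal ideal also has two generators, but it is not Ulrich, as the multiplicity is three.

\item Condition (iii) of Theorem \ref{key} cannot be dropped, even if $P$ is a reduction of an Ulrich ideal containing $I$. Let $R=k[[X,Y,Z]]/(XY,Z^2-X^3)$, $b=x-y$, and $P=(b)$. Then $z^2=xb^2$ and $R/P\cong k[[X,Z]]/(X^2,Z^2)$, so $((b,z),P)$ is an Ulrich pair. Since $R$ is free over $k[[X,Y]]/(XY)$ with basis $1,z$, we find $(0):z=(yz)\ne(0)$. Hence $I=(z)$ has grade zero, $I/I^2\cong R/I$, and $I^2\subseteq P$. But $I\notin\calY_R$, because $I^2\ne(0)$.
\end{enumerate}
\end{ex}

\section{The case where $R$ is complete}

Over a complete ring, Theorem \ref{general} extends to infinite chains, with the intersection in the role of the smallest member.

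\begin{thm}\label{limit}
Let $R$ be a complete Noetherian local ring and let $I_1\supseteq I_2\supseteq\cdots$ be members of $\calY_R$. Then there are Ulrich pairs $(I_i,Q_i)$ with $Q_1\supseteq Q_2\supseteq\cdots$. For any such choice, the ideals $I=\bigcap_iI_i$ and $Q=\bigcap_iQ_i$ form an Ulrich pair, and $I_i=Q_i+I$ for all $i$.
\end{thm}

\begin{proof}
The $Q_i$ are obtained successively from Theorem \ref{step} (2). By Theorem \ref{step} (3) and (1), $I_i=Q_i+I_j$ for $j\ge i$, and $t=\rmt(I_i)$ is independent of $i$.

Let $\{\fka_i\}$ and $\{\fkb_i\}$ be descending sequences of ideals, with intersections $\fka$ and $\fkb$. By Chevalley's lemma \cite{C}, for each $s$ we have $\fka_i\subseteq\fka+\m^s$ and $\fkb_i\subseteq\fkb+\m^s$ when $i$ is large. With Krull's intersection theorem, this gives
\begin{equation}\label{chev}
\bigcap_i(\fka_i+\fkb_i)=\fka+\fkb\qquad\text{and}\qquad\bigcap_i\fka_i\fkb_i=\fka\fkb.
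\end{equation}
It follows that $I_i=Q_i+I$, that $I^2=QI$, and that $\bigcap_i\m Q_i=\m Q$.

By the last equality, the kernels of the maps $Q/\m Q\to Q_i/\m Q_i$ form a descending sequence of finite-dimensional vector spaces with zero intersection. So one of these maps is injective. Then $Q$ is generated by part of a minimal system of generators of $Q_i$, and hence by a regular sequence.

Since $I_1=Q_1+I$, we can choose $x_1,\dots,x_t\in I$ giving a basis of $I_1/Q_1$. The map $I_i/Q_i\to I_1/Q_1$ is a surjection between modules minimally generated by $t$ elements, so it is bijective modulo $\m$. Hence $x_1,\dots,x_t$ generate $I_i/Q_i$, and they form a basis of this free $R/I_i$-module. By \eqref{chev}, $I=Q+(x_1,\dots,x_t)$. If $\sum_jr_jx_j\in Q$, then each $r_j$ lies in every $I_i$, and so in $I$. Thus $I/Q\cong(R/I)^{\oplus t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
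Extension to $\widehat R$ is a bijection between the ideals primary to the respective maximal ideals. It preserves inclusions, products, numbers of generators, and conormal modules. It therefore identifies the ordered sets $\calX_R$ and $\calX_{\widehat R}$, and we may assume that $R$ is complete. The stated condition then means that $\calY_R$ has a member of grade less than $d$.

An infinite chain in $\calX_R$ contains a strictly descending sequence, because $R$ is Noetherian. Its intersection belongs to $\calY_R$ by Theorem \ref{limit}. This ideal has infinite colength, so its grade is less than $d$.

Conversely, let $(I,Q)$ be an Ulrich pair with $Q=(a_1,\dots,a_g)$ and $g=\grade I<d$. Extend $a_1,\dots,a_g$ to a system of parameters $a_1,\dots,a_d$, and set $P_i=(a_1,\dots,a_{d-1},a_d^i)$. By Theorem \ref{general} (1), the ideals $P_i+I$ form a strictly descending sequence in $\calX_R$.
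\end{proof}

\begin{cor}\label{dimone}
Let $R$ be a Cohen-Macaulay local ring.
\begin{enumerate}[{\rm(1)}]
\item If $\widehat R$ is regular on its punctured spectrum, then every chain in $\calX_R$ is finite.
\item If $\dim R=1$, then $\calX_R$ contains an infinite chain if and only if $\widehat R$ has a nonzero ideal $N$ such that $N^2=(0)$ and $N$ is free over $\widehat R/N$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (2) is the case $d=1$ of Theorem \ref{infinite}. For (1), suppose that $(I,Q)$ is an Ulrich pair in $\widehat R$ and that $I$ lies in a non-maximal prime $\fkp$. Then $(I_\fkp,Q_\fkp)$ is an Ulrich pair in a regular local ring. By \cite{V}, a proper ideal of finite projective dimension with free conormal module is a complete intersection ideal. This contradicts $\rmt(I_\fkp)>0$.
\end{proof}

Theorem \ref{infinite} does not say whether the lengths of the chains in $\calX_R$ are bounded when all of them are finite. We leave that question open.

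\section{The case where $R$ has minimal multiplicity}

In this section $R$ is Cohen-Macaulay of dimension $d$, and $\m\in\calX_R$. That is, $R$ is not regular and $\m^2=P\m$ for some parameter ideal $P$. If $R/\m$ is infinite, this says exactly that $R$ is a non-regular ring of minimal multiplicity \cite{S}. Let $v=\mu(\m)$, and write $\widehat R=S/\fka$ with $S$ a regular local ring of dimension $v$.

Every Ulrich ideal is now comparable with $\m$, so the results of Section 3 apply to all of $\calX_R$.

\begin{thm}\label{minmult}
For an $\m$-primary ideal $I$, the following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $I\in\calX_R$.
\item $I/I^2$ is free over $R/I$, and $I$ is not a parameter ideal.
\item $I\widehat R=\fkq/\fka$ for a parameter ideal $\fkq$ of $S$ with $\fka\subseteq\fkq^2$.
\end{enumerate}
If they hold, then $\mu(I)=v$ and $R/I$ is a complete intersection of embedding dimension at most $d$. Moreover, a proper ideal $L\supseteq I$ is then Ulrich if and only if $R/L$ is a complete intersection.
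\end{thm}

\begin{proof}
The equivalence of (1) and (2) is Theorem \ref{between} (2) with $J=\m$. If (3) holds, then $I/I^2\cong\fkq/\fkq^2$ is free of rank $v>d$, which gives (2).

Assume (1). By Theorem \ref{main}, $\mu(I)=v$ and $\m=P+I$, so $\mu(\m/I)\le d$. A local ring is a complete intersection if and only if its maximal ideal is a quasi-complete intersection ideal; this is a theorem of Tate and Assmus, see \cite[Theorem 2.3.11]{BH} and \cite[2.2]{AHS}. Hence the assertion about $L$ follows from Theorem \ref{between} (3). Taking $L=I$, we see that $R/I$ is a complete intersection. So the preimage $\fkq$ of $I\widehat R$ in $S$ is a parameter ideal \cite[Theorem 2.3.3]{BH}. The surjection
$$\fkq/\fkq^2\to\fkq/(\fkq^2+\fka)\cong I/I^2$$
is a map between free $R/I$-modules of rank $v$. It is therefore injective, and $\fka\subseteq\fkq^2$.
\end{proof}

This extends \cite[Corollary 3.2]{GIK} to all dimensions. For hypersurfaces, Condition (3) may be compared with the description in \cite{Is}. In dimension one, $\calX_R$ is totally ordered \cite[Theorem 4.3]{GIK}. The next corollary tells when this remains true above a given Ulrich ideal.

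\begin{cor}\label{total}
Let $I\in\calX_R$. The Ulrich ideals containing $I$ are totally ordered if and only if $\mu(\m/I)\le1$. In that case, every proper ideal containing $I$ is Ulrich.
\end{cor}

\begin{proof}
If $\mu(\m/I)\le1$, then the ideals of $R/I$ are totally ordered, and all nonzero quotients of $R/I$ are complete intersections. If $\mu(\m/I)\ge2$, then $I$ lies in two distinct ideals of colength two, and a local ring of length two is a complete intersection. In both cases, apply Theorem \ref{minmult}.
\end{proof}

In \cite[Theorem 4.9]{GIK}, the one-dimensional rings of minimal multiplicity with infinitely many Ulrich ideals are determined under the assumption that a fractional canonical ideal exists. Without that assumption, the answer is the following.

\begin{cor}\label{dvr}
Suppose that $d=1$. Then $\calX_R$ is infinite if and only if $\widehat R$ has an ideal $N$ such that $N^2=(0)$ and $\widehat R/N$ is a discrete valuation ring.
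\end{cor}

\begin{proof}
If $\calX_R$ is infinite, it is an infinite chain by \cite[Theorem 4.3]{GIK}. Corollary \ref{dimone} (2) gives an Ulrich pair $(N,(0))$ in $\widehat R$, and Theorem \ref{step} (3) gives $\m\widehat R=P\widehat R+N$. So the one-dimensional local ring $\widehat R/N$ has a principal maximal ideal, and it is a discrete valuation ring.

Conversely, let $N$ be as stated. It is nonzero, since $R$ is not regular. As an ideal of $\widehat R$ it has positive depth, so it is free over $\widehat R/N$. Corollary \ref{dimone} (2) applies.
\end{proof}

For $d=1$, comparable Ulrich ideals are joined by a composition series of Ulrich ideals \cite[Corollary 4.2]{GIK}. We end with a surface on which this fails.

\begin{ex}
Let $R=k[[X,Y,Z]]/(Z^2+X^4+Y^4)$ and $I=(x^2,y^2,z)$. Then $\m^2=(x,y)\m$, and $I\in\calX_R$ by Theorem \ref{minmult} (3). The only nonzero quotient of $R/I\cong k[[X,Y]]/(X^2,Y^2)$ which is not a complete intersection is $k[[X,Y]]/(X,Y)^2$. Hence the maximal chains in $\calX_R$ from $I$ to $\m$ are exactly
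$$I\subsetneq(\alpha x+\beta y,z)+\m^2\subsetneq\m,\qquad[\alpha:\beta]\in\mathbb P^1(k).$$
Their members have colengths $4$, $2$, and $1$. None of these chains is a composition series, and each attains the bound $\ell\ell(R/I)=3$ of Corollary \ref{loewy}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AHS} L. L. Avramov, I. B. Henriques, and L. M. \c{S}ega, \emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q. \textbf{9} (2013), 579--612; arXiv:1010.2143.

\bibitem{B} S. Brochard, \emph{Independent sequences and freeness criteria}, J. Algebra \textbf{628} (2023); arXiv:2204.07006.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{C} C. Chevalley, \emph{On the theory of local rings}, Ann. of Math. \textbf{44} (1943), 690--708.

\bibitem{CP} A. Corso and C. Polini, \emph{Links of prime ideals and their Rees algebras}, J. Algebra \textbf{178} (1995), 224--238.

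\bibitem{E} N. Endo, \emph{Goto rings}, arXiv:2312.14379.

\bibitem{GIK} S. Goto, R. Isobe, and S. Kumashiro, \emph{The structure of chains of Ulrich ideals in Cohen-Macaulay local rings of dimension one}, Acta Math. Vietnam. \textbf{44} (2019), 65--82. Numbering follows arXiv:1804.06643.

\bibitem{GOTWY1} S. Goto, K. Ozeki, R. Takahashi, K.-i. Watanabe, and K.-i. Yoshida, \emph{Ulrich ideals and modules}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 137--166.

\bibitem{GOTWY2} S. Goto, K. Ozeki, R. Takahashi, K.-i. Watanabe, and K.-i. Yoshida, \emph{Ulrich ideals and modules over two-dimensional rational singularities}, Nagoya Math. J. \textbf{221} (2016), 69--110.

\bibitem{GTT} S. Goto, R. Takahashi, and N. Taniguchi, \emph{Ulrich ideals and almost Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2811--2823.

\bibitem{Is} R. Isobe, \emph{The structure of Ulrich ideals in hypersurfaces}, arXiv:1905.02048.

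\bibitem{Iy} S. Iyengar, \emph{Free summands of conormal modules and central elements in homotopy Lie algebras of local rings}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1563--1572.

\bibitem{MY} K. Maeda and K.-i. Yoshida, \emph{Ulrich ideals on rational triple points of dimension two}, arXiv:2507.12980.

\bibitem{S} J. D. Sally, \emph{On the associated graded ring of a local Cohen-Macaulay ring}, J. Math. Kyoto Univ. \textbf{17} (1977), 19--21.

\bibitem{V} W. V. Vasconcelos, \emph{Ideals generated by $R$-sequences}, J. Algebra \textbf{6} (1967), 309--316.

\end{thebibliography}

\end{document}
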